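\documentclass[11pt]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.3in,right=1.3in]{geometry}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\ee}{\mathbf{e}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Log}{\operatorname{Log}}
\newcommand{\re}{\operatorname{Re}}
\renewcommand{\tilde}{\widetilde}
\renewcommand{\phi}{\varphi}
\renewcommand{\epsilon}{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\title{Dynamical Zeta Functions of Hyperbolic Surfaces and Their Spines via the Schwarz Lemma}
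\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of Talbott's theorem that the dynamical zeta function of an $\eta$-great infinite-area hyperbolic surface is exponentially close to the zeta function of its spine graph. We show that the two zeta functions are the values at $t=1$ and $t=0$ of a bounded even holomorphic function on the disk $|t|<e^{\eta}/4$, and then apply the Schwarz lemma. This also improves the error from $O(e^{-(1-\epsilon)\eta})$ to $O(e^{-2\eta})$, which is optimal. The other analytic tools are Cauchy's formula and Hadamard's determinant inequality.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $\M_{g,n}(L_1,\dots,L_n)$ denote the moduli space of hyperbolic surfaces of genus $g$ whose ends are $n\geq 1$ funnels of widths $L_1,\dots,L_n$, where $2g-2+n>0$. The \emph{resonances} of such a surface $X$ are the poles of the meromorphically continued resolvent $(\Delta_X-s(1-s))^{-1}$. Away from the nonpositive integers, they are the zeros of the Selberg zeta function $Z_X(s)$; see \cite{PP01,Bor16}.

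The spine construction of Bowditch-Epstein \cite{BE88} assigns to $X$ a metric ribbon graph $\Gamma=\Phi(X)$. Both objects carry dynamical zeta functions, written $d_X(s,z)$ and $\tilde d_\Gamma(s,z)$. The first specializes to $Z_X(s)$ at $z=1$, and the second is the determinant of a finite matrix. Talbott \cite{Tal25} proved that they nearly agree when $X$ is \emph{$\eta$-great} with $\eta$ large. This condition says that $\Gamma$ is trivalent and that each edge has length at least $\eta$ on either side of a distinguished point (Definition \ref{great}). The zeros of $\tilde d_\Gamma(s,1)$ repeat periodically along vertical lines when the edge lengths are commensurable, so his theorem explains why resonances of such surfaces form approximate chains.

The purpose of this paper is to give a simpler proof of that theorem.

\subsection{Main Results}

Following \cite{Tal25}, we say that the $L_h$ are \emph{$C$-bounded by $L$} if $L_h\leq CL$ for $1\leq h\leq n$. The zeta functions are defined in Subsection \ref{zetas}.

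\begin{theorem}\label{main}
Let $\eta\geq 2$ and $A>0$. Suppose that $X\in\M_{g,n}(L_1,\dots,L_n)$ is $\eta$-great and that the $L_h$ are $C$-bounded by $L$, and put $\Gamma=\Phi(X)$. Then $d_X$ and $\tilde d_\Gamma$ are entire functions on $\C^2$, we have $d_X(s,1)=Z_X(s)$, and
\begin{equation}\label{mainbound}
|d_X(s,z)-\tilde d_\Gamma(s,z)|=O_{g,n,C,A}(e^{-2\eta})\qquad\text{for } |z|\leq A,\ |s|\leq A/L.
\end{equation}
Moreover, $\tilde d_\Gamma(s,z)$ is a finite sum of terms $az^be^{-cs}$, where $a$ and $b$ are integers of size $O_{g,n}(1)$ and $c$ is a sum of edge lengths of $\Gamma$. In particular, every $c$ lies in $\Z$ (respectively $\Q$) if every edge length does.
\end{theorem}

This contains Theorem 1.3 of \cite{Tal25}, in which the error is $O(e^{-(1-\epsilon)\eta})$ and $\eta$ must be large in terms of $g$, $n$, $C$, $A$, and $\epsilon$. Example \ref{sharp} shows that the exponent in (\ref{mainbound}) cannot be improved.

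The idea of the proof is as follows. The holonomy of $X$ is generated by M\"obius maps, each a product of two translations of size $O(e^{-\eta})$ and a dilation by a factor at most $e^{-2\eta}$. We multiply the translation parameters by a complex number $t$ and the dilation factor by $t^2$, and form a Fredholm determinant $F(t)$. It equals $d_X$ at $t=1$ and $\tilde d_\Gamma$ at $t=0$. It is even in $t$, and it stays bounded for $|t|<e^\eta/4$. The Schwarz lemma then gives (\ref{mainbound}).

\subsection{Symmetric Three-Funneled Spheres}

The surface $X_L\in\M_{0,3}(L,L,L)$ is $L/4$-great, and Theorem \ref{main} has the following consequence for it.

\begin{corollary}\label{sphere}
As $L\to\infty$, uniformly for $s$ in any fixed compact set,
\[
Z_{X_L}(s/L)=(1-e^{-s})^2(1-4e^{-s})+O(e^{-L/2}).
\]
The critical exponent of $X_L$ satisfies $L\,\delta_{X_L}=\ln 4+O(e^{-L/2})$.
\end{corollary}

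The limit of $L\,\delta_{X_L}$ was found by McMullen \cite{McM98}, and that of the zeta function by Weich \cite{Wei15}. Pollicott-Vytnova \cite{PV19} obtained polynomial error terms. Li-Matheus-Pan-Tao \cite{LMPT24} and Talbott \cite{Tal25} obtained the error $O_\epsilon(e^{-(1-\epsilon)L/4})$.

\subsection{Background}

Resonance chains on hyperbolic surfaces were discovered numerically by Borthwick \cite{Bor14}. Weich \cite{Wei15} proved their existence for three-funneled spheres, using the cycle expansions of Jenkinson-Pollicott \cite{JP02}, and Talbott extended this method to all topological types. Talbott's proof constructs a nuclear representation of a transfer operator, bounds the tail of the cycle expansion through Grothendieck's formula, and compares the remaining coefficients using a length estimate for closed geodesics from \cite{Tal25a}. Li-Matheus-Pan-Tao \cite{LMPT24} prove related theorems for meromorphic families of Schottky groups, using singular value estimates and non-Archimedean geometry. Our proof needs none of these steps.

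Several of our ingredients are borrowed. The M\"obius maps are those of Talbott's flow-adapted iterated function scheme, which generalizes Weich's, although we factor them differently. The fixed point formula for traces is Ruelle's \cite{Rue76}. Writing a holomorphic transfer operator with a Cauchy kernel, so that Fredholm's original theory \cite{Fre03} applies, is a known device; see Rugh \cite{Rug92} and \cite{CB}. Comparing two determinants by joining them in a holomorphic family is familiar from the theory of trace ideals \cite{Sim05}, and complex degeneration parameters are central to \cite{DM24,LMPT24}. What appears to be new is the particular even deformation of a single surface to its spine, together with the exponent it yields. We prove all the lemmas that we use, taking for granted only the spine construction and textbook facts.

\subsection{Organization}

Section two defines spines and zeta functions and recalls Fredholm's series. Section three computes the holonomy maps. Section four constructs the function $F$, and section five deduces the main results.

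\subsection{Asymptotic Notation and Implicit Constants}

Implicit constants depend only on their subscripts, except that in Corollary \ref{sphere} they may depend on the compact set. The constant in (\ref{mainbound}) is made explicit in (\ref{explicit}). From Definition \ref{great} onward, $X$ is $\eta$-great with $\eta\geq2$, and $d=6g-6+3n$ is the number of edges of $\Gamma$.

\section{Preliminaries}

\subsection{Spines}

Let $X_C$ be the compact core of $X$, obtained by removing the funnels. The \emph{spine} consists of the points of $X_C$ with more than one shortest path to $\partial X_C$. It is a finite graph with geodesic edges, and $X_C$ deformation retracts onto it \cite{BE88}. The shortest paths from its vertices to $\partial X_C$ are called \emph{ribs}. They cut $X_C$ into \emph{corridors}, each of which contains one edge and has two boundary arcs on $\partial X_C$. The metric graph $\Gamma=\Phi(X)$ is the spine, with each edge assigned the length of either boundary arc of its corridor. The \emph{intercostal} of an edge is the shortest arc homotopic, with endpoints on $\partial X_C$, to an arc crossing the corridor.

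\begin{definition}[{\cite[Definition 4.1]{Tal25}}]\label{great}
The surface $X$ is \emph{$\eta$-great} if $\Gamma$ is trivalent, each corridor contains its intercostal, and the intercostal cuts the boundary arcs of the corridor into pieces of length at least $\eta$.
\end{definition}

In the universal cover, an edge is equidistant from two boundary geodesics of the lifted core, and its intercostal is their common perpendicular. The edge therefore lies on the perpendicular bisector of the intercostal, and reflection in this bisector preserves the corridor. As the corridor contains the intercostal, the edge crosses the intercostal at its midpoint, and the two boundary arcs are cut in the same way.

Let $e_1,\dots,e_{2d}$ be the directed edges of $\Gamma$. Write $l_j=l_j^-+l_j^+$ for the length of $e_j$, where $l_j^-$ and $l_j^+$ are the lengths of the pieces before and after the intercostal. Write $\delta_j$ for the length of the intercostal.

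We write $j\to k$ if $e_k$ starts where $e_j$ ends and is not the reverse of $e_j$. (Thus a loop may follow itself.) In this case the ends of the two corridors share a rib. The foot of that rib lies on a boundary geodesic which runs along the same side of both edges. Put $\sigma_{jk}=1$ if this is the right side, and $\sigma_{jk}=-1$ if it is the left. The arc of this geodesic between the two intercostals has length
\[
\kappa_{jk}=l_j^++l_k^-.
\]
It is one of the arcs into which the endpoints of the intercostals divide $\partial X_C$, so
\begin{equation}\label{kappa}
4\leq 2\eta\leq\kappa_{jk}\leq\max_h L_h.
\end{equation}

\subsection{Zeta Functions}\label{zetas}

Let $W_m$ be the set of \emph{closed words} $w=w_0\cdots w_m$ with $w_0\to w_1\to\dots\to w_m=w_0$. Each index has two successors, so $|W_m|\leq 2d\cdot 2^m$. A closed word traces a non-backtracking loop in the spine, which is freely homotopic to a unique oriented closed geodesic $\gamma_w$ of $X$. Since the spine is a deformation retract, every oriented closed geodesic $\gamma$ arises from exactly one closed word up to cyclic shift. We denote the length $m$ of that word by $|\gamma|$, and the hyperbolic length of $\gamma$ by $l(\gamma)$.

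The zeta function of the graph is
\[
\tilde d_\Gamma(s,z)=\det(I-zJ_s),\qquad
(J_s)_{jk}=\begin{cases}e^{-s(l_j+l_k)/2}&\text{if }j\to k,\\0&\text{otherwise.}\end{cases}
\]
The zeta function of the surface is given, for each $s$ and all sufficiently small $|z|$, by
\begin{equation}\label{dX}
d_X(s,z)=\exp\Bigl(-\sum_{m\geq1}\frac{z^m}{m}\sum_{w\in W_m}\frac{e^{-sl(\gamma_w)}}{1-e^{-l(\gamma_w)}}\Bigr)
=\prod_{\gamma}\prod_{p\geq0}\bigl(1-z^{|\gamma|}e^{-(s+p)l(\gamma)}\bigr).
\end{equation}
Here $\gamma$ runs over the primitive oriented closed geodesics. The two expressions agree because each power of such a $\gamma$ is represented by exactly $|\gamma|$ words. At $z=1$, the product is the one that defines $Z_X(s)$ for large $\re s$.

We prove convergence and continuation to $\C^2$ in Lemma \ref{endpoints}. The function called $d_X$ in \cite[Section 3]{Tal25} is entire and is given by (\ref{dX}) for small $|z|$, so it is the same as ours.

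\subsection{Fredholm Determinants}

Let $\mu$ be a finite measure on a compact metric space $Y$, and let $K:Y\times Y\to\C$ be continuous. Define
\begin{align*}
D_K(z)&=1+\sum_{m\geq1}\frac{(-z)^m}{m!}\int_{Y^m}\det\bigl(K(y_p,y_q)\bigr)_{p,q=1}^m\,d\mu^m,\\
\tr_mK&=\int_{Y^m}K(y_1,y_2)K(y_2,y_3)\cdots K(y_m,y_1)\,d\mu^m.
\end{align*}
Also put $\Psi(x)=1+\sum_{m\geq1}m^{m/2}x^m/m!$, which converges for all $x$.

\begin{lemma}[Fredholm \cite{Fre03}]\label{fredholm}
Let $M=\mu(Y)\sup|K|$.
\begin{enumerate}
\item We have $|D_K(z)|\leq\Psi(M|z|)$ for all $z\in\C$. If $K$ depends holomorphically on parameters, and is jointly continuous, then $D_K(z)$ is holomorphic in $z$ and those parameters.
\item If $M|z|<1$, then $D_K(z)=\exp\bigl(-\sum_{m\geq1}z^m\tr_mK/m\bigr)$.
\end{enumerate}
\end{lemma}

\textbf{Proof.} By Hadamard's inequality, the $m$-th integral in $D_K$ has modulus at most $m^{m/2}M^m$. This gives the bound and locally uniform convergence, and hence part 1.

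For part 2, expand each determinant over permutations. There are $m!/\prod_r r^{p_r}p_r!$ permutations of $m$ letters with $p_r$ cycles of length $r$ for every $r$, and each contributes $\frac{1}{m!}\prod_r(-z^r\tr_rK)^{p_r}$ to $D_K(z)$. Summing over all $(p_r)$ gives the exponential. The sum converges absolutely since $|\tr_rK|\leq M^r$. $\square$

\section{The Flow-Adapted Iterated Function Scheme}

Let $\HH$ be the upper half-plane, and define
\[
T_\alpha(u)=\frac{u+\alpha}{1+\alpha u},\qquad \tau_j=\tanh(\delta_j/4).
\]
For real $\alpha\in(-1,1)$, the map $T_\alpha$ translates $\HH$ along the unit semicircle through the signed distance $2\operatorname{artanh}\alpha$, and its inverse is $T_{-\alpha}$. Thus $T_{\pm\tau_j}$ translates by $\pm\delta_j/2$. For $j\to k$ and $\sigma=\sigma_{jk}$, set
\begin{equation}\label{fjk}
f_{jk}(u)=T_{\sigma\tau_k}\bigl(e^{-\kappa_{jk}}\,T_{-\sigma\tau_j}(u)\bigr).
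\end{equation}
For $w\in W_m$, set $f_w=f_{w_{m-1}w_m}\circ\dots\circ f_{w_0w_1}$. The next lemma contains all the geometry that we need.

\begin{lemma}\label{geometry}
We have $\tau_j<e^{-\eta}$ for every $j$. For every closed word $w$, the map $f_w$ is a hyperbolic isometry of $\HH$ with translation length $l(\gamma_w)$.
\end{lemma}

\textbf{Proof.} Let $\ee$ be a lift of $e_j$ to the universal cover $\tilde X$. Let $\phi_\ee:\HH\to\tilde X$ be the orientation-preserving isometry that takes $i$ to the midpoint of the intercostal of $\ee$, and the upward direction at $i$ to the direction of $\ee$. In this chart the intercostal lies on the unit semicircle. Hence $\phi_\ee\circ T_{\pm\tau_j}$ takes $i$ to the right ($+$) or left ($-$) endpoint of the intercostal. It takes the imaginary axis to the boundary geodesic through that endpoint, with the upward direction pointing forward along the corridor.

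Work in the chart $\phi_\ee\circ T_{\tau_j}$. The rib from the initial vertex of $\ee$ to the right boundary geodesic meets the imaginary axis orthogonally at distance $l_j^-$ below $i$, so it lies on the circle $|u|=e^{-l_j^-}$. The edge $\ee$ lies on the image of the imaginary axis under $T_{-\tau_j}$. This image is the semicircle with endpoints $-\tau_j$ and $-1/\tau_j$, on which $|u|>\tau_j$. The vertex belongs to both curves, so $\tau_j<e^{-l_j^-}\leq e^{-\eta}$.

Now let $j\to k$, let $\sigma=\sigma_{jk}$, and let $\ee'$ be the lift of $e_k$ that follows $\ee$. The charts $\phi_\ee\circ T_{\sigma\tau_j}$ and $\phi_{\ee'}\circ T_{\sigma\tau_k}$ take the imaginary axis to the same oriented boundary geodesic, and the image of $i$ under the second lies at distance $\kappa_{jk}$ ahead of its image under the first. Therefore
\[
\phi_{\ee'}\circ T_{\sigma\tau_k}(u)=\phi_\ee\circ T_{\sigma\tau_j}(e^{\kappa_{jk}}u),
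\]
which says that $f_{jk}=\phi_{\ee'}^{-1}\circ\phi_\ee$.

Finally, lift $w\in W_m$ to a path $\ee_0,\dots,\ee_m$. Then $\ee_m=\rho\,\ee_0$ for a deck transformation $\rho$ in the conjugacy class of $\gamma_w$, and $\phi_{\ee_m}=\rho\circ\phi_{\ee_0}$. The composition defining $f_w$ telescopes to $\phi_{\ee_m}^{-1}\circ\phi_{\ee_0}=\phi_{\ee_0}^{-1}\circ\rho^{-1}\circ\phi_{\ee_0}$, which has translation length $l(\gamma_w)$. $\square$

\section{Deforming the Surface to the Spine}

\subsection{The Deformed Kernel}

We now allow $\alpha$ to be complex. Using the principal logarithm, let
\[
\lambda_\alpha(u)=\Log(1-\alpha^2)-2\Log(1+\alpha u),
\]
so that $e^{\lambda_\alpha}=T_\alpha'$. For $|\alpha|\leq\frac14$ and $|u|\leq1$, we have
\begin{equation}\label{Tbounds}
|T_\alpha(u)|\leq\tfrac53,\qquad|\lambda_\alpha(u)|\leq\ln\tfrac{16}{15}+2\ln\tfrac43<1.
\end{equation}

Put $R=e^\eta/4$, and note that $R>1$. For $|t|<R$, $|u|\leq1$, and $j\to k$, abbreviate
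\[
\alpha=t\sigma_{jk}\tau_j,\qquad\beta=t\sigma_{jk}\tau_k,\qquad x=t^2e^{-\kappa_{jk}}\,T_{-\alpha}(u),
\]
and define
\[
f^t_{jk}(u)=T_\beta(x),\qquad G^t_{jk}(u)=\lambda_{-\alpha}(u)+\lambda_\beta(x).
\]
Lemma \ref{geometry} gives $|\alpha|,|\beta|\leq\frac14$, and (\ref{kappa}) and (\ref{Tbounds}) give $|x|\leq\frac1{16}\cdot\frac53<\frac18$. So both functions are holomorphic in $(t,u)$, and
\begin{equation}\label{bounds}
|f^t_{jk}(u)|\leq\frac{1/8+1/4}{1-1/32}<\frac12,\qquad|G^t_{jk}(u)|\leq2.
\end{equation}
At $t=0$, both functions vanish. At $t=1$, we have $f^1_{jk}=f_{jk}$, and $G^1_{jk}-\kappa_{jk}$ is a logarithm of $f_{jk}'$ that is real on $[-1,1]$.

Let $Y=\{1,\dots,2d\}\times\{|u|=1\}$, and give each circle its uniform probability measure $du/(2\pi iu)$. Define a kernel on $Y$ by
\begin{equation}\label{kernel}
K_{s,t}\bigl((j,u),(k,v)\bigr)=
\begin{cases}\dfrac{\exp\bigl(s(G^t_{jk}(u)-\kappa_{jk})\bigr)}{1-f^t_{jk}(u)/v}&\text{if }j\to k,\\[2mm]0&\text{otherwise,}\end{cases}
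\end{equation}
and let
\[
F(t)=F(t,s,z)=D_{K_{s,t}}(z).
\]
Observe that $t$ does not enter the factor $e^{-s\kappa_{jk}}$, which carries the edge lengths of $\Gamma$.

\begin{lemma}\label{even}
The function $F$ is holomorphic on $\{|t|<R\}\times\C^2$ and even in $t$. If the $L_h$ are $C$-bounded by $L$, $|z|\leq A$, and $|s|\leq A/L$, then $|F(t,s,z)|\leq\Psi(4dAe^{2AC})$.
\end{lemma}

\textbf{Proof.} By (\ref{bounds}), the denominator in (\ref{kernel}) has modulus at least $\frac12$, so holomorphy follows from Lemma \ref{fredholm}. So does the bound, because $Y$ has measure $2d$ and (\ref{kappa}) gives
\[
|K_{s,t}|\leq2\max_{j\to k}e^{|s|(\kappa_{jk}+2)}\leq2e^{2AC}.
\]

We have $T_{-\alpha}(-u)=-T_\alpha(u)$ and $\lambda_{-\alpha}(-u)=\lambda_\alpha(u)$. Replacing $(t,u)$ by $(-t,-u)$ therefore changes the signs of $\alpha$, $\beta$, $x$, and $f^t_{jk}(u)$, and preserves $G^t_{jk}(u)$. Thus (\ref{kernel}) is invariant under $(t,u,v)\mapsto(-t,-u,-v)$. Since $u\mapsto-u$ preserves the measure on $Y$, we get $F(-t)=F(t)$. $\square$

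\subsection{Recovering the Zeta Functions}

\begin{lemma}\label{endpoints}
We have $F(0,s,z)=\tilde d_\Gamma(s,z)$. The function $F(1,s,z)$ is given by (\ref{dX}) for small $|z|$, and so it continues $d_X$ to $\C^2$. Furthermore, $d_X(s,1)=Z_X(s)$.
\end{lemma}

\textbf{Proof.} By Lemma \ref{fredholm}, the first two claims reduce to computing $\tr_mK_{s,t}$, which is a sum of contributions from the words $w\in W_m$.

At $t=0$, the nonzero values of the kernel are the constants $e^{-s\kappa_{jk}}$. Summing either $\kappa_{jk}=l_j^++l_k^-$ or $(l_j+l_k)/2$ around a closed word gives $l_{w_1}+\dots+l_{w_m}$. Hence $\tr_mK_{s,0}=\tr(J_s^m)$ for all $m$, and $F(0,s,z)=\det(I-zJ_s)$.

Now take $t=1$ and fix $w\in W_m$. Write $f_r=f_{w_rw_{r+1}}$ and $\Lambda_r=G^1_{w_rw_{r+1}}-\kappa_{w_rw_{r+1}}$. With $u_m=u_0$, the contribution of $w$ is
\[
\frac1{(2\pi i)^m}\oint\cdots\oint\ \prod_{r=0}^{m-1}\frac{e^{s\Lambda_r(u_r)}}{u_{r+1}-f_r(u_r)}\;du_0\cdots du_{m-1},
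\]
where each integral is over the unit circle. Integrate in $u_1,\dots,u_{m-1}$, in that order. Since $|f_r|<\frac12$ on the closed unit disk, the only pole inside the circle at step $r$ is at $u_r=f_{r-1}\circ\dots\circ f_0(u_0)$. Cauchy's formula therefore leaves
\begin{equation}\label{residue}
\frac1{2\pi i}\oint\frac{e^{s\Lambda_w(u)}}{u-f_w(u)}\,du,\qquad\text{where}\quad
\Lambda_w=\sum_{r=0}^{m-1}\Lambda_r\circ f_{r-1}\circ\dots\circ f_0.
\end{equation}
By the chain rule, $\Lambda_w$ is a logarithm of $f_w'$. It is real on $[-1,1]$, and $\re\Lambda_w\leq-(2\eta-2)m<0$ by (\ref{kappa}) and (\ref{bounds}).

By Rouch\'e's theorem, $u-f_w(u)$ has exactly one zero $u_w$ in the unit disk, and it is simple. It is real because $f_w$ has real coefficients, and it is the attracting fixed point of $f_w$ because $\re\Lambda_w<0$. Lemma \ref{geometry} now gives $\Lambda_w(u_w)=-l(\gamma_w)$. So (\ref{residue}) equals $e^{-sl(\gamma_w)}/(1-e^{-l(\gamma_w)})$, as required by (\ref{dX}).

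We have also shown that
\begin{equation}\label{length}
l(\gamma_w)\geq(2\eta-2)m.
\end{equation}
Since $|W_m|\leq2d\cdot2^m$, it follows that (\ref{dX}) converges absolutely for $|z|\leq1$ and $\re s>\ln2/(2\eta-2)$. Thus $d_X(s,1)=Z_X(s)$ on this half-plane, and hence everywhere. $\square$

\section{Proof of Main Results}

\textbf{Proof of Theorem \ref{main}.} By Lemmas \ref{even} and \ref{endpoints}, $d_X=F(1)$ and $\tilde d_\Gamma=F(0)$ are entire, and $d_X(s,1)=Z_X(s)$. Fix $|z|\leq A$ and $|s|\leq A/L$. On the disk $|t|<R$, the function $F(t)-F(0)$ has modulus at most $2\Psi(4dAe^{2AC})$. Being even, it vanishes to second order at $0$. The Schwarz lemma bounds its value at $t=1$ by $2\Psi(4dAe^{2AC})/R^2$, so
\begin{equation}\label{explicit}
|d_X(s,z)-\tilde d_\Gamma(s,z)|\leq32\,\Psi(4dAe^{2AC})\,e^{-2\eta}.
\end{equation}

For the last assertion, let $N=J_0$, and let $N_S$ be its principal submatrix indexed by $S\subseteq\{1,\dots,2d\}$. Expanding in principal minors gives
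\[
\tilde d_\Gamma(s,z)=\sum_S(-z)^{|S|}\det(N_S)\exp\Bigl(-s\sum_{j\in S}l_j\Bigr).
\]
Each row of $N$ consists of two ones and otherwise zeros, so $\det N_S$ is an integer of modulus at most $2^{2d}$. $\square$

\medskip

The remaining claims concern two surfaces with a common description. Let $H$ be the right-angled hexagon with three alternate sides of length $2\eta$. It has the symmetries of an equilateral triangle. Form an oriented core from two copies of $H$ by gluing their other six sides in pairs. The universal cover of this core is tiled by reflections of $H$ in the glued sides. Folding paths back into $H$ shows that a shortest path from a point of $H$ to the boundary stays in $H$. So the spine meets each hexagon in the tripod joining its center to the midpoints of the glued sides, and these sides are the intercostals. The resulting surface is $\eta$-great, with $l_j^\pm=\eta$ for all $j$.

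\medskip

\textbf{Proof of Corollary \ref{sphere}.} The core of $X_L$ is the double of $H$ with $\eta=L/4$, so $\Gamma$ is a theta graph with edges of length $L/2$. Here $N=\left(\begin{smallmatrix}0&Q\\Q&0\end{smallmatrix}\right)$, where $Q$ is the $3\times3$ matrix with zeros on the diagonal and ones elsewhere. The eigenvalues of $Q$ are $2,-1,-1$, so
\[
\tilde d_\Gamma(s/L,1)=P(s):=(1-e^{-s})^2(1-4e^{-s}).
\]
The first claim now follows from Theorem \ref{main}.

The critical exponent is the largest real zero of the Selberg zeta function (see \cite{Bor16}). By (\ref{length}), the series in (\ref{dX}) converges at $z=1$ for $s>\ln2/(L/2-2)$, so $L\,\delta_{X_L}\leq2$ for large $L$. Since $P(1)<0<P(2)$, the first claim also provides a zero of $Z_{X_L}(s/L)$ in $(1,2)$ for large $L$. Therefore $L\,\delta_{X_L}\in[1,2]$ and $P(L\,\delta_{X_L})=O(e^{-L/2})$. The only zero of $P$ in $[1,2]$ is the simple zero $\ln4$, which proves the second claim. $\square$

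\begin{example}\label{sharp}
In each copy of $H$, glue two of the three available sides to each other, and then join the copies along the remaining sides. This gives an $\eta$-great surface in $\M_{0,3}(2\eta,2\eta,8\eta)$ whose spine is a dumbbell. The set $W_1$ has four elements, namely the two loops with their two orientations, and each represents a funnel geodesic of length $2\eta$. The coefficient of $z$ in $d_X(0,z)-\tilde d_\Gamma(0,z)$ is therefore $-4/(e^{2\eta}-1)$. By Cauchy's estimate,
\[
\max_{|z|=A}|d_X(0,z)-\tilde d_\Gamma(0,z)|\geq4Ae^{-2\eta}.
\]
So the exponent in Theorem \ref{main} is optimal.
\end{example}

\begin{thebibliography}{LMPT24}

\bibitem[Bor14]{Bor14} D. Borthwick, \emph{Distribution of resonances for hyperbolic surfaces}, Exp. Math. 23 (2014), 25--45.

\bibitem[Bor16]{Bor16} D. Borthwick, \emph{Spectral Theory of Infinite-Area Hyperbolic Surfaces}, 2nd ed., Birkh\"auser, 2016.

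\bibitem[BE88]{BE88} B. H. Bowditch and D. B. A. Epstein, \emph{Natural triangulations associated to a surface}, Topology 27 (1988), 91--117.

\bibitem[CAMTV]{CB} P. Cvitanovi\'c, R. Artuso, R. Mainieri, G. Tanner, and G. Vattay, \emph{Chaos: Classical and Quantum}, ChaosBook.org, chapter ``Why does it work?''.

\bibitem[DM24]{DM24} N.-B. Dang and V. Mehmeti, \emph{Variation of the Hausdorff dimension and degenerations of Schottky groups}, arXiv:2401.06107.

\bibitem[Fre03]{Fre03} I. Fredholm, \emph{Sur une classe d'\'equations fonctionnelles}, Acta Math. 27 (1903), 365--390.

\bibitem[JP02]{JP02} O. Jenkinson and M. Pollicott, \emph{Calculating Hausdorff dimension of Julia sets and Kleinian limit sets}, Amer. J. Math. 124 (2002), 495--545.

\bibitem[LMPT24]{LMPT24} J. Li, C. Matheus, W. Pan, and Z. Tao, \emph{Selberg, Ihara and Berkovich}, arXiv:2412.20754.

\bibitem[McM98]{McM98} C. T. McMullen, \emph{Hausdorff dimension and conformal dynamics, III: Computation of dimension}, Amer. J. Math. 120 (1998), 691--721.

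\bibitem[PP01]{PP01} S. J. Patterson and P. A. Perry, \emph{The divisor of Selberg's zeta function for Kleinian groups}, with an appendix by C. Epstein, Duke Math. J. 106 (2001), 321--390.

\bibitem[PV19]{PV19} M. Pollicott and P. Vytnova, \emph{Zeros of the Selberg zeta function for symmetric infinite area hyperbolic surfaces}, Geom. Dedicata 201 (2019), 155--186.

\bibitem[Rue76]{Rue76} D. Ruelle, \emph{Zeta-functions for expanding maps and Anosov flows}, Invent. Math. 34 (1976), 231--242.

\bibitem[Rug92]{Rug92} H. H. Rugh, \emph{The correlation spectrum for hyperbolic analytic maps}, Nonlinearity 5 (1992), 1237--1263.

\bibitem[Sim05]{Sim05} B. Simon, \emph{Trace Ideals and Their Applications}, 2nd ed., Amer. Math. Soc., 2005.

\bibitem[Tal25a]{Tal25a} H. Talbott, \emph{Critical exponents on hyperbolic surfaces with long boundaries and the asymptotic Weil-Petersson form}, arXiv:2501.08447.

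\bibitem[Tal25b]{Tal25} H. Talbott, \emph{Dynamical zeta functions and resonance chains for infinite-area hyperbolic surfaces with large funnel widths}, arXiv:2505.09840.

\bibitem[Wei15]{Wei15} T. Weich, \emph{Resonance chains and geometric limits on Schottky surfaces}, Comm. Math. Phys. 337 (2015), 727--765.

\end{thebibliography}

\end{document}
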